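# Differential graded quantizations of extended affine Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an extended affine Lie algebra of nullity $n\ge2$ and $E_c$ its core. We deform $U(E)$ and $U(E_c)$ to differential graded Hopf algebras which are flat over $\mathbb C[\hbar]$, where $\hbar$ has cohomological degree $-2\lfloor n/2\rfloor$. The construction rests on an $n$-dimensional classical Yang–Baxter equation, which for $n=1$ is satisfied by the standard affine $r$-matrix. Under a mild assumption on the rank, we prove that the deformation is nontrivial, and that for odd $n$ it is already nontrivial as a deformation of algebras. In particular, we obtain quantum groups for toroidal Lie algebras in any number of variables.

## 1. Introduction and main results

### 1.1. The main result

Let $E$ be an extended affine Lie algebra (EALA for short), $\Lambda\cong\mathbb Z^n$ the group generated by its isotropic roots, and $E_c$ its core. The integer $n$ is the nullity of $E$. The EALAs of nullity $0$ and $1$ are the finite dimensional simple Lie algebras and the affine Kac–Moody algebras. For every $n$, the $n$-toroidal Lie algebras are cores of EALAs. Our goal is to quantize $E$ and $E_c$ for arbitrary $n$, with the following classical result as a model.

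**Theorem 1.1** ([D], [EK3]). *Assume that $n\le1$, and let $\Omega$ be the Casimir tensor of $E$. The standard $r$-matrix satisfies $r+r^{21}=\Omega$ and the classical Yang–Baxter equation. The cobracket $\delta(x)=[x\otimes1+1\otimes x,r]$ is a finite sum, and the Drinfeld–Jimbo algebra is the quantization of the Lie bialgebra $(E,\delta)$.*

For $n\ge2$ one can still cut $\Omega$ in half by ordering $\Lambda$, but the cobracket becomes an infinite sum. We use many such halves at once, together with homotopies between them. As a result, $\hbar$ acquires a cohomological degree.

**Definition 1.2.** Let $\mathfrak g$ be a Lie algebra and $\nu\ge0$ an even integer. A *dg quantization of $\mathfrak g$ of degree $\nu$* is a dg Hopf algebra $\mathcal U$ over $\mathbb C[\hbar]$, with $\deg\hbar=-\nu$, such that $\mathcal U$ is a free graded module and $\mathcal U/\hbar\mathcal U\cong U(\mathfrak l)$ for a dg Lie algebra $\mathfrak l$ equipped with a quasi-isomorphism $\mathfrak l\to\mathfrak g$.

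From now on we assume that $n\ge2$ and set
$$\nu=2\lfloor n/2\rfloor .$$
In §3 we attach to $E$ a dg Lie algebra $W^\circ$ with a central element $\tau$. It is the Casimir tensor placed on the diagonal of $(\mathbb R^n)^2$ if $n$ is odd, and the Cartan $3$-tensor placed on the diagonal of $(\mathbb R^n)^3$ if $n$ is even. Our Yang–Baxter equation is
$$dr+\tfrac12[r,r]=\tau. \tag{1.1}$$

**Theorem 1.3.** *For every EALA $E$ of nullity $n\ge2$, equation (1.1) has a solution, which is unique up to gauge equivalence. It determines, for each ideal $\mathfrak g$ of $E$, a dg quantization $\mathcal U_\hbar(\mathfrak g)$ of degree $\nu$, unique up to isomorphism. Moreover,*
$$H^*(\mathcal U_\hbar(\mathfrak g))\cong U(\mathfrak g)[\hbar],$$
*and $\mathcal U_\hbar(\mathfrak g)$ is a dg Hopf subalgebra of $\mathcal U_\hbar(E)$.*

Here a basis of $\Lambda$, the grading of §2 and a Drinfeld associator are fixed. No completion is involved: the coproduct takes values in the algebraic tensor product.

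A *dg QUE algebra* is a topologically free dg Hopf algebra over $\mathbb C[[\hbar]]$ which reduces modulo $\hbar$ to the enveloping algebra of a dg Lie algebra. Two of them are *equivalent* if they are joined by a zigzag of morphisms that are quasi-isomorphisms modulo $\hbar$. We use the same word for dg algebras over $\mathbb C[[\hbar]]$, and we apply it to $\mathcal U_\hbar(\mathfrak g)$ after $\hbar$-adic completion.

Recall that $E$ is *fgc* if its centreless core is finitely generated over its centroid. This holds for all EALAs outside one family of type $A$.

**Theorem 1.4.** *Assume that $E$ is fgc of rank at least $2$, or that $E$ has rank at least $4n+2$. Let $\mathfrak g$ be an ideal of $E$ containing $E_c$.*

*(a) $\mathcal U_\hbar(\mathfrak g)$ is not equivalent to the enveloping algebra of any dg Lie algebra over $\mathbb C[[\hbar]]$, nor to the quantization of any triangular dg Lie bialgebra.*

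*(b) If $n$ is odd, then $\mathcal U_\hbar(\mathfrak g)$ is not equivalent to $U(\mathfrak g)[[\hbar]]$ even as a dg algebra.*

For example, the enveloping algebra of a $3$-toroidal Lie algebra of rank at least $2$ has a nontrivial deformation as a dg algebra, with $\deg\hbar=-2$, and this deformation is a dg Hopf algebra.

Our quantizations are dg objects, and we do not construct ordinary Hopf algebras. Remark 5.4 shows that a cobracket of Drinfeld–Jimbo type cannot have smaller degree. For even $n$ we make no claim that the algebra structure alone is deformed; in nullity $0$ it is not. For $n=2$ our algebra is not the quantum toroidal algebra. Finally, we do not settle nontriviality in the ranks excluded from Theorem 1.4, except as stated in Remark 5.4.

### 1.2. The main motivation

In [CJKT1], Chen, Jing, Kong and Tan obtained Drinfeld type presentations of twisted toroidal Lie algebras and used them to identify classical limits of twisted quantum affinizations. As their motivation they posed the problem of finding the right $\hbar$-deformation of the cores of EALAs in every nullity ([CJKT1, §1.2]).

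In nullity $2$ the problem is treated by the quantum toroidal algebras of [GKV] and their twisted versions [CJKT2]. In higher nullity, algebras have been proposed by generators and relations in [GJXZ], but we know of no flatness theorem for them. One can also twist an enveloping algebra by a triangular $r$-matrix, as in [XL], but this leaves the algebra unchanged. To our knowledge, Theorems 1.3 and 1.4 give the first flat quantizations in nullity $n\ge3$ that are not of this kind.

Several earlier ideas lie behind the construction. Derived versions of current algebras and of their Manin triples appear in [FHK, AY], and shifted Lie bialgebras are quantized in [NP]. Pairing an invariant tensor with the class of a diagonal is the principle of Johnson-Freyd's Poisson AKSZ construction [JF]. Costello's gauge theoretic construction of the Yangian [C] and the anomaly vanishing theorem of Wang and Williams [WW] suggest that polynomial current algebras in several variables should have dg quantizations. We use none of these results in the proofs. The passage from Gerstenhaber algebras to Hopf algebras through Lie bialgebras is due to Tamarkin [T].

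### 1.3. The structure of our proof

We first enlarge $\bigwedge\mathfrak g$ to a quasi-isomorphic dg Gerstenhaber algebra. Its elements are infinite tensors with coefficients in polyhedral currents, subject to a support condition. For $\mathfrak g=E$ it is large enough to contain $\tau$, and (1.1) can be solved for degree reasons. The Harrison complex for the differential $d+[r,\cdot\,]$ is a dg Lie bialgebra, which we quantize. Nontriviality then comes down to the nonvanishing of $\tau$ in Lie algebra cohomology.

In §2 we recall the facts on EALAs that we need. Equation (1.1) is set up and solved in §3. Section 4 collects the basics on dg Lie bialgebras, and §5 proves the two theorems.

We work over $\mathbb C$. Differentials have degree $1$, signs follow the Koszul rule, and $\hbar$-adic completions are taken degree by degree. We write $[q]=\{1,\dots,q\}$. The Chevalley–Eilenberg complex $\mathrm{CE}(\mathfrak k,M)$ is the product of the spaces of cochains with $0,1,2,\dots$ arguments.

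## 2. Preliminaries

We fix a basis $\varepsilon_1,\dots,\varepsilon_n$ of $\Lambda$. The following facts can be found in [N], [ABFP, §1.4], [BN, Proposition 3.13] and [BGK].

**(E1)** There is a grading $E=\bigoplus_{\alpha\in\Phi,\lambda\in\Lambda}E^\alpha_\lambda$, where $\Phi$ is a finite irreducible root system containing $0$, possibly non-reduced. Its rank is called the rank of $E$. The spaces $E_\lambda=\bigoplus_\alpha E_\lambda^\alpha$ are finite dimensional, and the invariant form pairs $E^\alpha_\lambda$ perfectly with $E^{-\alpha}_{-\lambda}$. Every ideal is graded.

**(E2)** The core is an ideal containing $E^\alpha=\bigoplus_\lambda E^\alpha_\lambda$ for all $\alpha\ne0$. These spaces map isomorphically onto the corresponding spaces $L^\alpha$ of $L=E_c/Z(E_c)$. The algebra $L_0$ contains a simple subalgebra whose roots are the indivisible roots in $\Phi$. Its Cartan subalgebra $\mathfrak h$ acts on $L^\alpha$ by $\alpha$.

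**(E3)** If $E$ is fgc, the centroid of $L$ contains invertible elements $z_1,\dots,z_n$ which preserve each $L^\alpha$, with $z_a$ of degree a positive multiple of $\varepsilon_a$. Otherwise $L=\mathfrak{sl}_\ell(P)$ for a $\Lambda$-graded quantum torus $P$.

With dual homogeneous bases $(e_b)$ and $(e^b)$ of $E$, set
$$\Omega=\sum_b e_b\otimes e^b,\qquad \varphi=\sum_{b,b'}e_b\otimes e_{b'}\otimes[e^b,e^{b'}].$$
By (E1), each multihomogeneous component of these tensors is a finite sum. Both are $E$-invariant, $\Omega$ is symmetric, and $\varphi$ is alternating.

## 3. The algebra $B(\mathfrak g)$ and its Yang–Baxter equation

### 3.1. Currents on the braid fan

For a nonempty finite set $I$, let $V_I$ be the quotient of $(\mathbb R^n)^I$ by simultaneous translations. The hyperplanes $x_i^a=x_j^a$, for $i,j\in I$ and $a\in[n]$, cut $V_I$ into a simplicial fan.

Its rays are indexed by the pairs $(a,S)$ with $\emptyset\ne S\subsetneq I$. The ray $(a,S)$ is spanned by the point with $x_i=\varepsilon_a$ for $i\in S$ and $x_i=0$ otherwise. A set of rays spans a cone of the fan exactly when, for each $a$, the corresponding sets $S$ are nested.

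Let $\mathcal D_I$ be the span of the currents of integration $[\sigma]$ over the cones $\sigma$ of the fan. The *form degree* of $[\sigma]$ is the codimension of $\sigma$, and $d[\sigma]$ is the signed sum of the facets of $\sigma$. The cones of full dimension add up to the constant function $1$.

For $k=(k_i)\in\Lambda^I$ and $S\subseteq I$, let $k(a,S)$ be the $a$-th coordinate of $\sum_{i\in S}k_i$. Given $c\ge0$, call a ray $(a,S)$ *admissible* if
$$k(a,S)\ge-c.$$
Let $\mathcal D_I(k,c)$ be the subcomplex spanned by the cones all of whose rays are admissible.

**Lemma 3.1.** *Assume that $c\ge|k(a,I)|$ for all $a$. If every ray is admissible, then the cohomology of $\mathcal D_I(k,c)$ is $\mathbb C\cdot1$. Otherwise $\mathcal D_I(k,c)$ is acyclic.*

*Proof.* The complex is a tensor product over $a\in[n]$, so we may take $n=1$ and drop $a$. The order complex of the proper nonempty subsets of $I$ is a sphere. Up to regrading, $\mathcal D_I(k,c)$ is the augmented chain complex of the full subcomplex on the admissible subsets. This gives the first assertion.

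For the second, by Alexander duality it suffices to show that the poset $\mathcal S=\{S\mid k(S)<-c\}$ is contractible. By the assumption on $c$, it contains neither $\emptyset$ nor $I$. Put $S_0=\{i\mid k_i<0\}$. If $S\in\mathcal S$, then $S\cap S_0$ and $S_0$ also lie in $\mathcal S$. The inclusions $S\supseteq S\cap S_0\subseteq S_0$ contract $\mathcal S$. ∎

Let $\mathfrak g$ be a $\Lambda$-graded vector space, and put $\mathfrak g_k=\bigotimes_{i\in I}\mathfrak g_{k_i}$. We define
$$T_I(\mathfrak g)=\bigoplus_{m\in\Lambda}\ \bigcup_{c\ge0}\ \prod_{k:\ \sum k_i=m}\mathfrak g_k\otimes\mathcal D_I(k,c).$$

**Lemma 3.2.** *The map $\mathfrak g^{\otimes I}\to T_I(\mathfrak g)$, $\xi\mapsto\xi\otimes1$, is a quasi-isomorphism. The same holds if the spaces $\mathfrak g_k$ are replaced by any family of subspaces.*

*Proof.* Fix $m$ and let $c$ be large. The set of $k$ with sum $m$ for which all rays are admissible is finite, since the coordinates of the $k_i$ are bounded below and have fixed sums. By Lemma 3.1, the cohomology of the product is the sum of the $\mathfrak g_k$ over this set. As $c\to\infty$, these sets exhaust all $k$ with sum $m$. ∎

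### 3.2. The Gerstenhaber structure

Now let $\mathfrak g$ be a $\Lambda$-graded Lie algebra. It acts diagonally on $T_I(\mathfrak g)$, because its elements shift $k$ by a bounded amount.

Let $K$ be either $I\sqcup J$ or the set obtained from it by identifying one $i\in I$ with one $j\in J$. In both cases the restriction map $V_K\to V_I\times V_J$ is surjective. The preimage of a product of cones is a union of cones of $V_K$. Pulling back exterior products of currents therefore gives a chain map $\mathcal D_I\otimes\mathcal D_J\to\mathcal D_K$. On coefficients we take the tensor product, followed in the second case by the Lie bracket of slots $i$ and $j$.

**Lemma 3.3.** *These rules define $\mathfrak g$-equivariant chain maps*
$$T_I\otimes T_J\to T_{I\sqcup J},\qquad \circ_{ij}:T_I\otimes T_J\to T_{(I\sqcup J)/(i\sim j)}.$$

*Proof.* Take two elements of fixed total degrees, with constants $c'$ and $c''$. We may assume that these constants bound the coordinates of the total degrees. An output degree $k\in\Lambda^K$ determines the input degrees $k'\in\Lambda^I$ and $k''\in\Lambda^J$, so no infinite sum occurs.

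Let $(a,S)$ be a ray of a cone in the preimage of $\sigma'\times\sigma''$. Then $S\cap I$ is empty, equals $I$, or indexes a ray of $\sigma'$. The same holds for $S\cap J$ and $\sigma''$. Hence
$$k(a,S)=k'(a,S\cap I)+k''(a,S\cap J)\ge-c'-c''.$$
Equivariance follows from the Jacobi identity. ∎

Set
$$B_q(\mathfrak g)=\big(T_{[q]}(\mathfrak g)\otimes\mathrm{sgn}\big)_{S_q},\qquad B(\mathfrak g)=\bigoplus_{q\ge1}B_q(\mathfrak g).$$
We call $q$ the *weight*. We have $B_1(\mathfrak g)=\mathfrak g$, and $\bigwedge^q\mathfrak g\to B_q(\mathfrak g)$ is a quasi-isomorphism by Lemma 3.2. When convenient, we identify $B_q$ with the direct summand of alternating elements in $T_{[q]}$.

The first map of Lemma 3.3 induces a product $B_q\otimes B_{q'}\to B_{q+q'}$. We define a bracket $B_q\otimes B_{q'}\to B_{q+q'-1}$ by
$$[u,v]=\sum_{i,j}\pm\,u\circ_{ij}v.$$
The signs are those of the Schouten bracket on $\bigwedge\mathfrak g$ tensored with an algebra of differential forms.

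**Proposition 3.4.** *$B(\mathfrak g)$ is a non-unital dg Gerstenhaber algebra, and $\bigwedge^{\ge1}\mathfrak g$ is a subalgebra of it.*

*Proof.* Expand a composite of products and brackets into terms, according to which slots are bracketed. The current in each term is the pullback of the exterior product of the given currents. The map along which it is pulled back depends only on the resulting identifications of indices, and not on the order of the operations.

In the usual verification of the Gerstenhaber identities for $\bigwedge\mathfrak g$, terms cancel in pairs, or in triples by the Jacobi identity. Terms that cancel have the same identifications of indices, so they carry the same current here. The same verification therefore applies. ∎

Let $\omega_q\in\mathcal D_{[q]}$ be the current of the zero cone. It is closed, has form degree $n(q-1)$, and lies in every $\mathcal D_{[q]}(k,c)$. The group $S_q$ acts on it by $\mathrm{sgn}^n$. Define
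$$p=2,\quad\tau=\Omega\otimes\omega_2\quad(n\text{ odd});\qquad p=3,\quad\tau=\varphi\otimes\omega_3\quad(n\text{ even}).$$
In both cases $\tau$ is alternating, so it is a closed element of $B_p(E)$.

**Lemma 3.5.** *We have $[\tau,v]=0$ for all $v\in B(E)$.*

*Proof.* Fix a homogeneous component of $v$, with index set $J$, and a slot $j\in J$. For each $i\in[p]$, identify the index set of $\tau\circ_{ij}v$ with $[p]\sqcup(J\setminus j)$. The current of this term is supported on $x_1=\dots=x_p$, and so it is independent of $i$. Summing over $i$ applies the $j$-th tensor factor of $v$ diagonally to $\Omega$ or $\varphi$. The result is zero by invariance. ∎

To treat ideals, call $\xi\in E_k$ *adapted* if applying $\operatorname{ad}x$ to any one slot of $\xi$ gives an element of $\mathfrak g^{\otimes I}$, for every ideal $\mathfrak g$ and every $x\in\mathfrak g$. Let $B_q^\circ\subset B_q(E)$ be the subcomplex with adapted coefficients.

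**Lemma 3.6.** *The space $B^\circ=\bigoplus_{q\ge2}B_q^\circ$ is closed under the bracket and contains $\tau$. For every ideal $\mathfrak g$ we have $[B^\circ,B(\mathfrak g)]\subset B(\mathfrak g)$.*

*Proof.* Bracketing a slot of an adapted tensor with a slot of a tensor over $\mathfrak g$ gives a tensor over $\mathfrak g$. This proves the last assertion. Combined with the Jacobi identity in the bracketed slot, it also shows that bracketing two adapted tensors gives an adapted tensor.

For $x\in\mathfrak g$, the tensor $[x\otimes1,\Omega]=-[1\otimes x,\Omega]$ has components in $(\mathfrak g\otimes E)\cap(E\otimes\mathfrak g)=\mathfrak g\otimes\mathfrak g$. Hence the components of $\Omega$ are adapted, and so are those of $\varphi$. ∎

### 3.3. The Yang–Baxter equation

Let $W(\mathfrak g)$ be the graded space with
$$W^j(\mathfrak g)=\prod_{q\ge1}\big\{u\in B_q(\mathfrak g)\text{ of form degree }j+(q-1)(\nu-1)\big\}.$$
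Define $W^\circ$ in the same way from $B^\circ$. Since $\nu$ is even, this regrading changes no signs. The bracket has degree $0$, the product has degree $1-\nu$, and $\tau$ has degree $2$.

Because $\nu\ge2$, Lemma 3.2 gives the following statement in both $W(\mathfrak g)$ and $W^\circ$:
$$\text{every $d$-closed element of weight $q\ge2$ and degree $j\ge0$ is $d$-exact.}\tag{3.1}$$

An element $y\in W^\circ$ of degree $0$ acts on elements of degree $1$ by the gauge transformation
$$r\mapsto e^{\operatorname{ad}y}r-\frac{e^{\operatorname{ad}y}-1}{\operatorname{ad}y}\,dy .$$
Since $\tau$ is central, this action preserves equation (1.1).

**Proposition 3.7.** *Equation (1.1) has a solution $r=\sum_{q\ge p}r_q\in W^\circ$ of degree $1$, with $r_q$ of weight $q$. Any two solutions of degree $1$ are gauge equivalent.*

*Proof.* For any $r$ of degree $1$, the element $R=\tau-dr-\frac12[r,r]$ satisfies $dR+[r,R]=0$ by Lemma 3.5. If $R$ vanishes in weights below $q$, its component of weight $q$ is therefore closed. By (3.1) it equals $dr_q$ for some $r_q$. Adding $r_q$ to $r$ removes this component and does not affect lower weights. Starting from $r=0$, we obtain a solution.

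If two solutions agree in weights below $q$, their difference in weight $q$ is closed, hence exact. A gauge transformation of weight $q$ removes it. The successive transformations converge in the weight filtration. ∎

**Remark 3.8.** For $n=1$ the space $V_{[2]}$ is a line. Place the standard $r$-matrix on the half-line $x_1\ge x_2$ and $-r^{21}$ on the other half-line. This satisfies the support condition. Up to normalization, the components of (1.1) in weights $2$ and $3$ become $r+r^{21}=\Omega$ and the classical Yang–Baxter equation, as in Theorem 1.1.

## 4. Basics on dg Lie bialgebras and their quantizations

From now on, cobrackets have degree $\nu$, and objects over $\mathbb C[[\hbar]]$ are topologically free.

### 4.1. The quantization functor

**Theorem 4.1** ([EK1, EK2, Se, EE]). *There is an equivalence $Q$ from the category of dg Lie bialgebras $(\mathfrak k,\delta)$ over $\mathbb C[[\hbar]]$ to that of dg QUE algebras, with the following properties.*

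*(i) As a complex, $Q(\mathfrak k)$ is functorially the completion of $S(\mathfrak k)$. Its Hopf operations are power series in $\hbar$. The coefficient of $\hbar^m$ is a universal expression in the bracket and cobracket which contains the cobracket exactly $m$ times. The constant terms are the operations of $U(\mathfrak k)$.*

*(ii) Modulo $\hbar^2$, the product is that of $U(\mathfrak k)$, and $\Delta(x)=x\otimes1+1\otimes x+\frac\hbar2\delta(x)$ for $x\in\mathfrak k$.*

We take $Q$ to be Ševera's functor, for which (ii) is shown in the proof of [Se, Theorem 2]. By [EE], every quantization functor is an equivalence. These results are statements about props, so they apply to complexes; see also [GH, Appendix]. By (i) they respect our gradings, and a morphism $f$ is a quasi-isomorphism modulo $\hbar$ if and only if $Q(f)$ is.

We call $\mathfrak k$ *triangular* if $\delta=[\rho,\cdot\,]$ for a closed element $\rho\in\bigwedge^2\mathfrak k$ with $[\rho,\rho]=0$.

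### 4.2. The Harrison complex

Let $(W,D)$ be a dg Gerstenhaber algebra, graded so that the bracket has degree $0$ and the product has degree $1-\nu$. Its Harrison complex is $\mathfrak l=\bigoplus_{s\ge1}\mathfrak l_s$, where $\mathfrak l_s$ is the part of length $s$ of the cofree conilpotent Lie coalgebra on $W$, with degrees lowered by $(s-1)\nu$.

**Proposition 4.2** ([T], [Sa, §2.4]). *The complex $\mathfrak l$ is a dg Lie bialgebra, functorially in $W$. Its cobracket $\delta$ preserves total length, and $[\mathfrak l_s,\mathfrak l_{s'}]\subset\mathfrak l_{s+s'-1}$. The projection $\pi:\mathfrak l\to\mathfrak l_1=W$ preserves brackets and satisfies*
$$D\pi=\pi d+(\pi\cdot\pi)\,\delta,\tag{4.1}$$
*where $\delta$ is viewed as a map to $\bigwedge^2\mathfrak l$.*

We also use two standard facts. The Harrison complex preserves quasi-isomorphisms of commutative dg algebras. For a free graded commutative algebra, it is quasi-isomorphic to the space of generators.

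### 4.3. Two obstruction classes

Let $\mathfrak k=\mathfrak k_0[[\hbar]]$ be a dg Lie algebra. Differentiating its differential and bracket with respect to $\hbar$ gives a cocycle in $\mathrm{CE}(\mathfrak k,\mathfrak k)$. We denote its class by $\mathrm{KS}(\mathfrak k)$, following an idea of Kaledin [K].

**Lemma 4.3.** *Let $f:\mathfrak k\to\mathfrak k'$ be a quasi-isomorphism modulo $\hbar$. Then the maps*
$$\mathrm{CE}(\mathfrak k,\mathfrak k)\to\mathrm{CE}(\mathfrak k,\mathfrak k')\leftarrow\mathrm{CE}(\mathfrak k',\mathfrak k')$$
*are quasi-isomorphisms, and they identify $\mathrm{KS}(\mathfrak k)$ with $\mathrm{KS}(\mathfrak k')$.*

*Proof.* For the first assertion, reduce modulo $\hbar$ and use the complete filtration by the number of arguments. For the second, differentiate the identities expressing that $f$ is a morphism. They show that the images of the two cocycles differ by the coboundary of $\pm\partial_\hbar f$. ∎

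For a dg Lie bialgebra $\mathfrak k$ over $\mathbb C[[\hbar]]$, let $\mathcal G(\mathfrak k)$ be the $\hbar$-adic completion of $\bigoplus_{q\ge1}(\bigwedge^q\mathfrak k)[1-q]$. It is a dg Lie algebra under the Schouten bracket, with differential $d+\hbar d_\delta$, where $d_\delta$ is the derivation extending $\delta$.

The operator $d_\delta$ is a derivation of the bracket and supercommutes with the differential. It therefore defines a class $\kappa(\mathfrak k)$ in the cohomology of $\mathrm{CE}(\mathcal G(\mathfrak k),\mathcal G(\mathfrak k))$.

**Lemma 4.4.** *If $Q(\mathfrak k)$ is equivalent to the quantization of a triangular dg Lie bialgebra, then $\kappa(\mathfrak k)=0$.*

*Proof.* By Theorem 4.1, $\mathfrak k$ is joined to a triangular dg Lie bialgebra by a zigzag of quasi-isomorphisms modulo $\hbar$. Each of them induces a quasi-isomorphism on $\mathcal G$ which commutes with $d_\delta$. By the first assertion of Lemma 4.3, it preserves the vanishing of $\kappa$. In the triangular case, $d_\delta=\operatorname{ad}\rho$ is the coboundary of the $0$-cochain $\pm\rho$. ∎

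## 5. Proof of Theorem 1.3 and Theorem 1.4

### 5.1. Proof of Theorem 1.3

Let $\mathfrak g$ be an ideal of $E$, and let $r$ be as in Proposition 3.7. By Lemma 3.6,
$$D=d+[r,\cdot\,]$$
acts on $W=W(\mathfrak g)$. It is a derivation of the product and of the bracket, and $D^2=[\tau,\cdot\,]=0$.

Let $\mathfrak l$ be the Harrison complex of $(W,D)$, formed with algebraic tensor powers of $W$. Write $\pi=\sum_q\pi_q$ according to weight.

**Lemma 5.1.** *The map $\pi_1:\mathfrak l\to\mathfrak g$ is a quasi-isomorphism of dg Lie algebras.*

*Proof.* The projection $W\to B_1=\mathfrak g$ preserves brackets and kills all products and the image of $D$. By Proposition 4.2, $\pi_1$ is a morphism of dg Lie algebras.

Using (3.1) one weight at a time, we find a linear map $\eta:\mathfrak g\to W^0$ with $D\eta=0$ and with weight one component the identity. It extends to a morphism of commutative dg algebras $\bigwedge^{\ge1}\mathfrak g\to W$, in which $\bigwedge^q\mathfrak g$ has degree $(q-1)(1-\nu)$.

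These degrees are distinct for distinct $q$, so both sides are complete for the weight filtration. The associated graded map is a quasi-isomorphism by Lemma 3.2. Hence the morphism itself is a quasi-isomorphism.

Passing to Harrison complexes, we see that $\eta:\mathfrak g\to\mathfrak l$ is a quasi-isomorphism of complexes. Since $\pi_1\eta=\mathrm{id}$, the lemma follows. ∎

Grade $\mathfrak l$ by length minus one. The bracket preserves this grading and the cobracket lowers it by one. By Theorem 4.1(i), the Hopf operations of $Q(\mathfrak l[[\hbar]])$ are therefore polynomial in $\hbar$ on each element. They restrict to
$$\mathcal U_\hbar(\mathfrak g)=S(\mathfrak l)[\hbar].$$
This is a free $\mathbb C[\hbar]$-module with reduction $U(\mathfrak l)$. By Lemma 5.1, it is a dg quantization of $\mathfrak g$.

Its differential is induced by that of $\mathfrak l$, so its cohomology is $S(\mathfrak g)[\hbar]$. The degree zero part of the cohomology maps isomorphically onto $H^0(U(\mathfrak l))=U(\mathfrak g)$. This gives the algebra isomorphism in the theorem.

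A gauge transformation by $y$ gives the automorphism $e^{\operatorname{ad}y}$ of the Gerstenhaber algebra $W$, and this automorphism intertwines the corresponding differentials. Thus $\mathcal U_\hbar(\mathfrak g)$ is independent of $r$ up to isomorphism. Finally, the inclusion $W(\mathfrak g)\subset W(E)$ induces $\mathcal U_\hbar(\mathfrak g)\subset\mathcal U_\hbar(E)$. ∎

### 5.2. Proof of Theorem 1.4

The proof of the following result is postponed to §5.3.

**Proposition 5.2.** *Let $E$ be as in Theorem 1.4, and let $(q,\Theta)$ be $(2,\Omega)$ or $(3,\varphi)$. Then the $0$-cochain $\Theta\otimes\omega_q$ has a nonzero cohomology class in $\mathrm{CE}(E_c,T_{[q]}(E))$.*

*Proof of part (a).* The enveloping algebra of $\mathfrak k$ is the quantization of the triangular structure $\rho=0$. By Lemma 4.4, it thus suffices to show that $\kappa(\mathfrak l[[\hbar]])\ne0$. Put $\mathcal G=\mathcal G(\mathfrak l[[\hbar]])$. Its structure depends on $\hbar$ only through the term $\hbar d_\delta$, so
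$$\kappa(\mathfrak l[[\hbar]])=\mathrm{KS}(\mathcal G).$$

Write $B=B(\mathfrak g)$. Let $\mathcal B=B[[\hbar]]$, where an element of weight $q$ and form degree $j$ now has degree $j+q-1$. We give it the differential
$$d+\sum_{q\ge p}\hbar^{q-1}[r_q,\cdot\,].$$
Define $F:\mathcal G\to\mathcal B$ to be the multiplicative map with
$$F(x)=\sum_q\hbar^{q-1}\pi_q(x),\qquad x\in\mathfrak l.$$

It preserves brackets because $\pi$ does and brackets add weights minus one. Products add weights, so (4.1) says that $F$ is a chain map on $\mathfrak l$, and hence on $\mathcal G$. Modulo $\hbar$, the map $F$ is the composite
$$\textstyle\bigwedge^q\mathfrak l\to\bigwedge^q\mathfrak g\to B_q,$$
which is a quasi-isomorphism. By Lemma 4.3, it remains to prove that $\mathrm{KS}(\mathcal B)\ne0$.

Modulo $\hbar^{p-1}$ the dg Lie algebra $\mathcal B$ is constant, and its class is represented by $(p-1)\hbar^{p-2}\operatorname{ad}r_p$. If $\mathrm{KS}(\mathcal B)=0$, then $\operatorname{ad}r_p$ is exact in $\mathrm{CE}(B,B)$.

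Restrict the arguments to $E_c\subset B_1$ and project the values to $B_p\subset B_p(E)$. Then $\operatorname{ad}r_p$ is exact in $\mathrm{CE}(E_c,B_p(E))$. In this complex the coboundary of the $0$-cochain $r_p$ is
$$dr_p\pm\operatorname{ad}r_p=\tau\pm\operatorname{ad}r_p.\tag{5.1}$$
Hence $\tau$ is exact, which contradicts Proposition 5.2. ∎

*Proof of part (b).* Let $n$ be odd, and write $A=Q(\mathfrak l[[\hbar]])$ and $U=U(\mathfrak l)$. We regard $\delta$ as a cocycle of odd degree $n$ in the convolution algebra $\mathrm{CE}(\mathfrak l,U\otimes U)$, where $\mathfrak l$ acts by commutators. We first claim that
$$\delta^2\ \text{ is not exact.}\tag{5.2}$$

Give $B_2$ the $\mathfrak l$-module structure defined by $\pi_1$. The weight two components of (4.1) and of $\pi[x,y]=[\pi x,\pi y]$ show that the cocycles $(\pi_1\cdot\pi_1)\delta$ and $[r_2,\pi_1(\cdot)]$ differ by the coboundary of $\pm\pi_2$. Together with (5.1), this shows that the map
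$$\mathfrak l\otimes\mathfrak l\to\mathfrak g\otimes\mathfrak g\to T_{[2]}(E)$$
sends the class of $\delta$ to a nonzero multiple of the class of $\Omega\otimes\omega_2$.

Identify $U$ with $S(\mathfrak l)$ as an $\mathfrak l$-module. Up to a nonzero factor, the component of $\delta^2=\frac12[\delta,\delta]$ in $S^2\mathfrak l\otimes\mathfrak l$ is the image of the exterior cup product $\delta\cup\delta$ under
$$(x\otimes y)\otimes(x'\otimes y')\mapsto xx'\otimes[y,y'].$$
On the complexes $T$, this map is $\circ_{22}$ followed by symmetrization in the two unbracketed slots. We have
$$(\Omega\otimes\omega_2)\circ_{22}(\Omega\otimes\omega_2)=\pm\,\varphi\otimes\omega_3 .$$
The right side is already symmetric, because $n$ is odd. Its class over $\mathfrak g$ is nonzero by Proposition 5.2, and hence so is its class over $\mathfrak l$ by Lemma 5.1. This proves (5.2).

Suppose now that $A$ is equivalent to $U(\mathfrak g)[[\hbar]]$ as a dg algebra. By Lemma 4.3, the class $\mathrm{KS}$ of $A$, with the commutator bracket, vanishes. By Theorem 4.1(ii), this bracket has the form
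$$[\,,]_0+\hbar^2[\,,]_2+\cdots.$$
Reducing the class modulo $\hbar^2$ and restricting it to $\mathfrak l$, we find that $[\,,]_2$ is exact in $\mathrm{CE}(\mathfrak l,U)$.

This cocycle is the obstruction to lifting the inclusion $\iota_0:\mathfrak l\to U$. Hence there is an element $\iota=\iota_0+\hbar^2\iota_2$ satisfying the Maurer–Cartan equation modulo $\hbar^3$ in the convolution algebra of cochains on $\mathfrak l$ with values in $A$.

Both $\Delta\iota$ and $\iota\otimes1+1\otimes\iota$ then satisfy the Maurer–Cartan equation modulo $\hbar^3$ with values in $A\otimes A$. By Theorem 4.1(ii), their difference has the form $\frac\hbar2\delta+\hbar^2\gamma$.

Subtract the two equations and take the coefficient of $\hbar^2$. The product of $A$ and the element $\iota$ are constant modulo $\hbar^2$, so we get
$$\partial\gamma+\tfrac14\delta^2=0,$$
where $\partial$ is the differential of $\mathrm{CE}(\mathfrak l,U\otimes U)$. This contradicts (5.2). ∎

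### 5.3. Proof of Proposition 5.2

Put $N=n(q-1)$. For a $\Lambda$-graded space $Y$, we have a decomposition
$$T_{[q]}(Y)=\bigoplus_\sigma M_\sigma\otimes[\sigma].$$
Here $M_\sigma$ consists of finite sums of families $(u_k)$ of fixed total degree, on whose support $k(a,S)$ is bounded below for every ray $(a,S)$ of $\sigma$.

The term $M_0\otimes\omega_q$ is a subcomplex, placed in degree $N$. The quotient has a finite filtration whose pieces are the $M_\sigma$ with $\sigma\ne0$. The same description applies when each slot is restricted to a graded subspace.

Consequently, suppose that Lie algebra cohomology or Hochschild cohomology vanishes with coefficients in every $M_\sigma$ with $\sigma\ne0$. Then
$$H^j(T_{[q]})\cong H^{j-N}(M_0),\tag{5.3}$$
and every nonzero invariant element of $M_0$ gives a nonzero class in degree $N$.

**Lemma 5.3.** *For each $\sigma\ne0$ there are $a\in[n]$ and distinct slots $i,j$ with the following property. Let $\theta$ be an operator which acts componentwise and moves a fixed positive multiple of $\varepsilon_a$ from the degree of slot $j$ to that of slot $i$. Then $1-\theta$ is invertible on $M_\sigma$.*

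*Proof.* Choose $a$ such that $\sigma$ has rays $(a,S_1),\dots,(a,S_s)$ with $s\ge1$ and $S_1\subset\dots\subset S_s$, and no other rays with first index $a$. Take $i\in S_1$ and $j\notin S_s$.

The operator $\theta$ increases every $k(a,S_l)$ and does not change the values on the other rays of $\sigma$. Since $k(a,S_1)$ is bounded below, $\sum_{m\ge0}\theta^m$ is a finite sum in each multidegree. It preserves all the lower bounds, so it is an inverse on $M_\sigma$. ∎

**The fgc case.** Choose roots $\alpha_1,\dots,\alpha_q$ with sum zero, any $q-1$ of them linearly independent, such that $\Theta$ has a nonzero component in $E^{\alpha_1}\otimes\dots\otimes E^{\alpha_q}$. For $q=2$, take $\alpha$ and $-\alpha$. For $q=3$, take two adjacent simple roots and minus their sum, using (E2).

Let $\mathfrak a\subset E_c$ be the preimage of the abelian subalgebra $\sum_az_a\mathfrak h$ of $L$. Then $[\mathfrak a,\mathfrak a]\subset Z(E_c)$. The part $T'$ of $T_{[q]}(E)$ whose slots lie in $E^{\alpha_1},\dots,E^{\alpha_q}$ is a direct summand as a complex of $\mathfrak a$-modules.

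Given $\sigma\ne0$, take $a,i,j$ as in Lemma 5.3. Choose $h\in\mathfrak h$ with
$$\alpha_i(h)=1,\qquad \alpha_j(h)=-1,\qquad \alpha_l(h)=0\quad(l\ne i,j).$$
A lift $x\in\mathfrak a$ of $z_ah$ acts on $M_\sigma$ as
$$z_a^{(i)}-z_a^{(j)}=-z_a^{(j)}\big(1-z_a^{(i)}(z_a^{(j)})^{-1}\big),$$
where the superscript indicates the slot. This operator is invertible by Lemma 5.3.

In each cochain degree, the action of $x$ on $\mathrm{CE}(\mathfrak a,M_\sigma)$ is the sum of this invertible operator and a commuting nilpotent one, which comes from $\operatorname{ad}x$. The action is therefore invertible. It is also null-homotopic, by Cartan's formula. Hence $H^*(\mathfrak a,M_\sigma)=0$.

By (5.3), the component of $\Theta\otimes\omega_q$ in $T'$ has a nonzero class over $\mathfrak a$. So $\Theta\otimes\omega_q$ has a nonzero class over $E_c$.

**The remaining case.** Now $L=\mathfrak{sl}_\ell(P)$ with $\ell\ge4n+3$. For $i\ne j$ and $y\in P$, let $e_{ij}(y)\in E_c$ be the root vector lifting the elementary matrix.

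Choose disjoint sets of indices $X_1,\dots,X_q$, with $|X_b|=N+1$ for $b<q$ and $|X_q|=1$. For $b<q$, let $\mathfrak a_b$ be generated by the $e_{ij}(P)$ with distinct $i,j\in X_b$. These subalgebras commute with each other.

Let $T'$ be the part of $T_{[q]}(E)$ in which slot $b$ lies in the matrix block $X_b\times X_{b+1}$, with $b$ read modulo $q$. It is a direct summand for the action of the $\mathfrak a_b$, and
$$T'=\Big(\bigotimes_{b<q}\mathrm{Mat}_{X_b}(\mathbb C)\Big)\otimes T_{[q]}(P).$$
Here $\mathfrak a_b$ acts by commutators through the $b$-th $P$-bimodule structure on $T_{[q]}(P)$. This structure is left multiplication in slot $b$ and right multiplication in slot $b-1$. The component of $\Theta$ in $T'$ is nonzero and invariant under the $e_{ij}(1)$. It therefore equals $\mathrm{Id}\otimes\Theta''$ with $\Theta''\ne0$.

Let $M$ be a $P$-bimodule and $\beta$ an $s$-cochain of $\mathfrak a_b$ with values in $\mathrm{Mat}_{X_b}(M)$, where $s\le N$. Define $\bar\beta(y_1,\dots,y_s)$ to be the average, over all sequences of distinct indices $i_0,\dots,i_s\in X_b$, of the $(i_0,i_s)$ entry of
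$$\beta\big(e_{i_0i_1}(y_1),\dots,e_{i_{s-1}i_s}(y_s)\big).$$
Only adjacent arguments here have a nonzero bracket. Only the first and last arguments contribute to the $(i_0,i_s)$ entry through the module action. Hence $\beta\mapsto\bar\beta$ intertwines the Chevalley–Eilenberg and Hochschild differentials in degrees up to $N$.

Apply this map for each $b<q$. If $\Theta\otimes\omega_q$ were exact, then $\Theta''\otimes\omega_q$ would be exact in the $(q-1)$-fold iterated Hochschild complex of $P$ with coefficients in $T_{[q]}(P)$. By (5.3), it now suffices to show that this iterated complex is acyclic with coefficients in $M_\sigma$, for each $\sigma\ne0$.

Let $t_a\in P$ be a unit of degree $\varepsilon_a$. Conjugation by $t_a$, for the $b$-th bimodule structure, acts on the iterated complex by a map homotopic to the identity. On the value of a cochain at homogeneous arguments, it acts by a nonzero scalar times an operator that moves $\varepsilon_a$ from slot $b-1$ to slot $b$.

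A suitable product $\theta$ of these maps and their inverses moves $\varepsilon_a$ from slot $j$ to slot $i$, where $a,i,j$ are as in Lemma 5.3. Then $1-\theta$ is both invertible and null-homotopic, so the complex is acyclic. This completes the proof of Proposition 5.2. ∎

**Remark 5.4.** In the fgc case, the argument for $q=2$ works in every rank and for every $n\ge1$. Thus Theorem 1.4(a) also holds in rank one when $E$ is fgc and $n$ is odd.

The same argument, with Lemma 3.2 and (5.3), gives
$$H^j(\mathfrak a,E^\alpha\otimes E^{-\alpha})=0\qquad\text{for }j<n .$$
For $n=1$, the standard cobracket has a nonzero class in this cohomology in degree $1$, by Remark 3.8 and (5.1). The cobracket of a dg quantization of degree $\nu'$ defines a class of degree $\nu'+1$. Hence this characteristic term of the Drinfeld–Jimbo cobracket can survive only if $\nu'\ge n-1$. Our $\nu$ is the smallest even integer with this property.
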